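\documentclass[11pt]{article}

\usepackage{amssymb,latexsym,amsmath}
\usepackage{theorem}
\usepackage[margin=1.1in]{geometry}

\title{All Hermitian deformations of $C^\infty(M)$ are completely positive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\im}{{\mathrm i}}
\newcommand{\eu}{{\mathrm e}}
\newcommand{\cc}[1]{\overline{{#1}}}
\newcommand{\id}{{\mathsf{id}}}
\newcommand{\ev}{{\mathrm{ev}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\mm}{\mathfrak{m}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theorembodyfont{\rm}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newenvironment{proof}{\par\noindent{\sc Proof:}}{\hspace*{\fill}$\square$\par\medskip}
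\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
We prove that every Hermitian formal deformation of $C^\infty(M)$ is completely positive, with no differentiability, locality or continuity assumed of its cochains, and that for star products a single quantum correction suffices. We extend the result to singular Poisson spaces, where an obstruction appears, and we determine which completely positive maps between algebras of smooth functions can be quantized.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Is every classical state the limit of a quantum state? In deformation quantization \cite{BFFLS}, Bursztyn and Waldmann showed that the answer is yes for Hermitian star products, first on symplectic manifolds \cite{BW00} and then on all Poisson manifolds \cite{BW05}. Here we prove it for every Hermitian deformation of the smooth functions, and we go on to singular spaces and to completely positive maps.

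To be specific, let $\star$ be an associative deformation of $C^\infty(M)$ over $\CC[[\lambda]]$ with $\cc{f\star g}=\cc g\star\cc f$. Given a positive functional $\Omega_0$ on the matrix algebra $M_n(C^\infty(M))$, one looks for corrections which make $\Omega_0+\lambda\Omega_1+\lambda^2\Omega_2+\cdots$ positive for $\star$. The construction in \cite{BW05} embeds $\star$ locally into a Weyl algebra. It needs $M$ to be smooth and $\star$ to be given by bidifferential operators, and in general it produces corrections of all orders. Becher, Neumaier and Waldmann \cite{BNW} assembled these corrections into a single completely positive map from $\star$ to the pointwise product. An analogue for Rieffel's deformations is found in \cite{KNW}.

Our main result, Theorem~\ref{thm:main}, drops all regularity assumptions on $\star$. For star products it also shows that one can take $\Omega_r=0$ for $r\geq2$. This is the least possible number of terms, and so gives one answer to the question about minimal corrections at the end of \cite{BW00}. Theorem~\ref{thm:singular} replaces $M$ by any closed subset of $\RR^d$. Singular phase spaces arise from symplectic reduction, and there one has to allow products which are not known to be differential, see \cite{BHP}. We find that the Poisson bracket never obstructs the deformation of a state. The symmetric part of the first cochain can, and we describe this obstruction exactly for isolated singularities.

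The proofs rest on the fact that the problem is decided at first order. Once a first-order inequality has been solved, adding a faithful functional to $\Omega_1$ makes it strict, and the higher orders no longer matter. That faithful functionals stay positive under deformation is known \cite[Lem.~2]{BoW}, \cite[Sec.~5]{BW00}; we use the same idea one order later. The first-order inequality is then solved point by point.

Besides states, the representation theory of star products \cite{BW05b} and the theory of open systems \cite{BNW} require completely positive maps. Theorem~\ref{thm:S} extends the result of \cite{BNW} by connecting any two Hermitian star products by such a map. One might then expect every classical completely positive map to have a quantization. This is false, and Theorem~\ref{thm:maps} gives the exact condition.

Section~\ref{sec:def} fixes the terminology and states the results. Section~\ref{sec:first} contains the reduction to first order, and Section~\ref{sec:proof} proves the main theorem together with its singular version. Sections~\ref{sec:S} and~\ref{sec:maps} deal with completely positive maps.

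\section{Definitions and the main theorems}
\label{sec:def}

Let $X\subseteq\RR^d$ be closed, and let $\A=C^\infty(X)$ be the algebra of restrictions to $X$ of complex smooth functions on $\RR^d$. By Whitney's embedding theorem this covers all (second countable) manifolds. A point of $X$ is \textbf{regular} if $X$ is a submanifold near it, and \textbf{singular} otherwise.

A \textbf{Hermitian deformation} of $\A$ is an associative $\CC[[\lambda]]$-bilinear product
\[
f\star g=fg+\sum_{r\geq1}\lambda^rC_r(f,g)
\]
on $\A[[\lambda]]$ with $\cc{f\star g}=\cc g\star\cc f$. The $C_r:\A\times\A\to\A$ are arbitrary bilinear maps. Like any deformation of a unital algebra, $\star$ has a unit $\mathbf 1=1+O(\lambda)$. We call $\star$ \textbf{local} if each $C_r(f,g)$ vanishes on every open subset of $X$ on which $f$ or $g$ does. A \textbf{Hermitian star product} is a Hermitian deformation on a manifold with bidifferential $C_r$ and unit $1$. The pointwise product is an example.

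A nonzero element of $\RR[[\lambda]]$ is positive if its leading (that is, first nonzero) coefficient is. A $\CC[[\lambda]]$-linear functional $\Omega=\sum_r\lambda^r\Omega_r$ on $M_n(\A)[[\lambda]]$ is \textbf{positive} if $\Omega(a^*\star a)\geq0$ for all $a$, and is then called a \textbf{positive deformation} of $\Omega_0$. As in \cite{BW05}, $\star$ is \textbf{completely positive} if, for all $n$, every positive functional on $M_n(\A)$ has a positive deformation.

\begin{theorem}
\label{thm:main}
Let $M$ be a manifold. Every Hermitian deformation of $C^\infty(M)$ is completely positive. If the deformation is local, or if $M$ is compact, then every positive functional $\Omega_0$ on $M_n(C^\infty(M))$ has a positive deformation of the form $\Omega_0+\lambda\Omega_1$.
\end{theorem}

For singular $X$ we need some more notation. Write
\[
C_1=s+\tfrac{\im}{2}\{\cdot,\cdot\}
\]
with $s$ symmetric and $\{\cdot,\cdot\}$ skew. Both are real, the bracket is a biderivation, and $s$ is a Hochschild cocycle. Let $\mm_x$ be the kernel of the evaluation $\ev_x$ at $x\in X$. A bilinear form $c:\A\times\A\to\CC$ is a \textbf{cocycle at $x$} if
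\begin{equation}
\label{eq:cocycle}
f(x)c(g,h)-c(fg,h)+c(f,gh)-c(f,g)h(x)=0 .
\end{equation}
It is a \textbf{coboundary at $x$} if, for some linear functional $\varphi$, it equals
\[
(\delta_x\varphi)(f,g)=\varphi(fg)-f(x)\varphi(g)-\varphi(f)g(x).
\]
Thus $s_x=\ev_x\circ s$ is a cocycle at $x$. We say that $s$ is \textbf{admissible at $x$} if $s_x=p+\delta_x\varphi$, where $p$ is symmetric, satisfies $p(\cc f,f)\geq0$, and vanishes when an argument lies in $\CC1+\mm_x^2$. Such a $p$ is just a positive semi-definite form on the finite-dimensional cotangent space $\mm_x/\mm_x^2$.

\begin{theorem}
\label{thm:singular}
Let $X\subseteq\RR^d$ be closed and let $\star$ be a Hermitian deformation of $C^\infty(X)$.
\begin{enumerate}
\item[(i)] Whether a positive functional on $M_n(C^\infty(X))$ has a positive deformation depends only on $s$.
\item[(ii)] If $s_x$ is a coboundary at every singular point $x$, then $\star$ is completely positive. This is the case if $C_1$ is a biderivation, in particular if $C_1=\frac\im2\{\cdot,\cdot\}$.
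\item[(iii)] The functional $\ev_x$ has a positive deformation if and only if $s$ is admissible at $x$. If the singular points are isolated, then $\star$ is completely positive if and only if $s$ is admissible at each of them.
\end{enumerate}
\end{theorem}

Admissibility can fail, see Example~\ref{ex:curve}.

Turning to maps, recall from \cite{BW05b,BNW} that a Hermitian element is \textbf{positive} if all positive functionals are nonnegative on it. In $M_n(C^\infty(M))$ this means pointwise positive semi-definite. A linear map $\Phi$ is \textbf{completely positive} if its entrywise extensions to matrices preserve positive elements. Equivalently, $\Phi(a^*a)$ is positive for every square matrix $a$. Maps between deformed algebras are understood to be $\CC[[\lambda]]$-linear.

\begin{theorem}
\label{thm:S}
Let $\star$ and $\star'$ be Hermitian star products on $M$, with possibly different Poisson brackets. There is a formal series of differential operators $S=\id+O(\lambda)$ with $S(1)=1$ such that
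\[
S:(C^\infty(M)[[\lambda]],\star)\longrightarrow(C^\infty(M)[[\lambda]],\star')
\]
is completely positive.
\end{theorem}

The case where $\star'$ is the pointwise product is \cite[Thm.~3.5]{BNW}, and we use it in the proof.

\begin{theorem}
\label{thm:maps}
Let $M$ and $N$ be manifolds, and let $\Phi_0:C^\infty(M)\to M_l(C^\infty(N))$ be completely positive. The following are equivalent.
\begin{enumerate}
\item[(a)] For some pair of Hermitian star products on $M$ and $N$, there is a completely positive map $\Phi=\Phi_0+O(\lambda)$ between the deformed algebras.
\item[(b)] For every such pair there is such a map.
\item[(c)] For all $n$, let $\Omega_0$ be a positive and $\Omega_1$ a Hermitian functional on $M_{nl}(C^\infty(N))$ such that $\Omega_0(b^*b)=0$ implies $\Omega_1(b^*b)\geq0$. Then, for $a\in M_n(C^\infty(M))$,
\[
\Omega_0(\Phi_0(a^*a))=0\quad\Longrightarrow\quad\Omega_1(\Phi_0(a^*a))\geq0 .
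\]
\end{enumerate}
\end{theorem}

Condition (c) holds whenever each $\Phi_0(a^*a)$ is a finite sum of Hermitian squares. This includes the case where $N$ is a point, and the pull-back by any smooth map $N\to M$, Poisson or not. It fails in Example~\ref{ex:Robinson}.

\section{Reducing the problem to first order}
\label{sec:first}

Positive functionals on $C^\infty(\RR^d)$ are compactly supported measures \cite[App.~B]{BW01}. By polarization and the Radon--Nikodym theorem, every positive functional on $M_n(\A)$ therefore has the form
\begin{equation}
\label{eq:measure}
\Omega_0(a)=\int_X\sum_{i,j}\rho_{ij}(x)\,a_{ij}(x)\,d\mu(x).
\end{equation}
Here $\mu$ is a finite positive Borel measure with compact support, which we denote by $\supp\Omega_0$, and $\rho$ is a Borel function whose values are positive semi-definite matrices of trace one. Let
\[
J=\{a\in M_n(\A)\mid\Omega_0(a^*a)=0\}
\]
be the Gelfand ideal. We extend a bilinear map $C:\A\times\A\to\A$ to matrices by $C(a,b)_{ij}=\sum_kC(a_{ik},b_{kj})$. A \textbf{correction of $\Omega_0$ for $C$} is a Hermitian functional $\Omega_1$ on $M_n(\A)$ such that
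\begin{equation}
\label{eq:H}
\Omega_1(a^*a)+\Omega_0(C(a^*,a))\geq0\qquad\text{for all }a\in J .
\end{equation}
When $\Omega_0$ is the counit of a bialgebra, this is the twisted conditional positivity known from the theory of additive deformations, see \cite[Thm.~5.1]{GKL}.

For a nonempty relatively compact open set $U\subseteq X$, choose a dense sequence $(x_j)$ in $U$ and put $\nu_U(a)=\sum_j2^{-j}\tr a(x_j)$. This functional is positive, and $\nu_U(a^*a)>0$ unless $a$ vanishes on $U$.

Since $\star$ need not be local, an ordinary cut-off function does not control supports. The next lemma provides a substitute.

\begin{lemma}
\label{lem:cutoff}
Let $K\subseteq U\subseteq X$ with $K$ compact and $U$ open. There is $\chi\in\A[[\lambda]]$ with $\chi_0=1$ near $K$ and with the following property: if $a\in M_n(\A)[[\lambda]]$ and $a\star\chi\neq0$, then the leading coefficient of $a\star\chi$ vanishes outside $U$.
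\end{lemma}
\begin{proof}
If $u,v\in\A[[\lambda]]$ satisfy $u_0v_0=0$, then the operator $f\mapsto u\star f\star v$ is divisible by $\lambda$. Taking its $k$-th power, we get
\begin{equation}
\label{eq:orth}
u^{\star k}\star f\star v^{\star k}\in\lambda^k\A[[\lambda]]\qquad\text{for all }f .
\end{equation}
Choose $w_1,w_2,\ldots\in\A$, all supported in one compact set $L\subseteq U$, with $w_1=1$ near $K$ and $w_kw_{k+1}=w_k$. Choose $v\in\A$ equal to $0$ on $L$ and to $1$ outside $U$. The polynomial $P_k(t)=1-(1-t^k)^k$ is divisible by $t^k$, and $1-P_k$ is divisible by $(1-t)^k$. Evaluating polynomials with $\star$, we put
\[
\chi^{(k)}=P_1(w_1)\star\cdots\star P_k(w_k).
\]
Then $\chi^{(k)}$ has $w_k^{\star k}$ as a right factor, and $\mathbf 1-P_{k+1}(w_{k+1})$ has $(\mathbf 1-w_{k+1})^{\star k}$ as a left factor. By \eqref{eq:orth}, $\chi^{(k+1)}\equiv\chi^{(k)}$ modulo $\lambda^k$. Hence the $\chi^{(k)}$ converge $\lambda$-adically to some $\chi$ with $\chi_0=w_1$. Again by \eqref{eq:orth},
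\[
\chi\star v^{\star k}\equiv\chi^{(k)}\star v^{\star k}\equiv0\pmod{\lambda^k}.
\]
If $a\star\chi=\lambda^mb$, then taking $k=m+1$ gives $b_0v^{m+1}=0$. So $b_0$ vanishes outside $U$.
\end{proof}

\begin{proposition}
\label{prop:first}
A positive functional $\Omega_0$ on $M_n(\A)$ has a positive deformation if and only if it has a correction for $C_1$. More precisely:
\begin{enumerate}
\item[(i)] The first-order term of any positive deformation is a correction.
\item[(ii)] If $X$ is compact and $\Omega_1$ is a correction, then $\Omega_0+\lambda(\Omega_1+\nu_X)$ is positive.
\item[(iii)] If $\star$ is local and $\Omega_1$ is a correction, then $\Omega_0+\lambda(\Omega_1(\theta^2\,\cdot)+\nu_U)$ is positive. Here $U$ is any relatively compact open neighbourhood of $\supp\Omega_0$, and $\theta\in\A$ is real, supported in $U$, and equal to $1$ near $\supp\Omega_0$.
\end{enumerate}
\end{proposition}
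\begin{proof}
A positive functional $\Omega$ on a unital $^*$-algebra is Hermitian. For $a\in J$, the series $\Omega(a^*\star a)$ has no constant term, and its coefficient of $\lambda$ is the left side of \eqref{eq:H}. This proves (i).

Now let $\Omega_1$ be a correction, let $U$ be as in (iii), and put $\widetilde\Omega=\Omega_0+\lambda(\Omega_1+\nu_U)$. We claim that
\begin{equation}
\label{eq:strict}
\widetilde\Omega(a^*\star a)>0\quad\text{if the leading coefficient of $a$ does not vanish on $U$.}
\end{equation}
We may assume that the leading coefficient is $a_0$. The series $\widetilde\Omega(a^*\star a)$ is real, and its constant term is positive unless $a_0\in J$. If $a_0\in J$, then $\Omega_0(a_0^*a_1)=\Omega_0(a_1^*a_0)=0$ by the Cauchy--Schwarz inequality. The coefficient of $\lambda$ is then
\[
\Omega_1(a_0^*a_0)+\Omega_0(C_1(a_0^*,a_0))+\nu_U(a_0^*a_0)>0 .
\]
This proves \eqref{eq:strict}, and taking $U=X$ gives (ii).

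In the situation of (iii), locality gives $\Omega_0(C_1(\theta a^*,\theta a))=\Omega_0(C_1(a^*,a))$. Since $\theta J\subseteq J$, the functional $\Omega_1(\theta^2\,\cdot)$ is again a correction. The corresponding $\widetilde\Omega$ annihilates the series all of whose coefficients vanish on $U$, and these form a $^*$-ideal for $\star$. Modulo this ideal, every $a$ is either zero or as in \eqref{eq:strict}. So $\widetilde\Omega$ is positive.

For general $X$ and $\star$, apply Lemma~\ref{lem:cutoff} to $K=\supp\Omega_0$ and $U$, and set
\[
\Omega(a)=\widetilde\Omega(\cc\chi\star a\star\chi).
\]
The classical limit of $\Omega$ is $\Omega_0$. Moreover $\Omega(a^*\star a)=\widetilde\Omega((a\star\chi)^*\star(a\star\chi))$, and $a\star\chi$ is either zero or as in \eqref{eq:strict}.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

It remains to find corrections. We first work at a single point $x$. By \eqref{eq:cocycle}, a cocycle $c$ at $x$ is \emph{balanced} on $\mm_x$, meaning that $c(fu,g)=c(f,ug)$ for $f,g\in\mm_x$ and $u\in\A$.

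\begin{lemma}
\label{lem:criterion}
A cocycle $c$ at $x$ is a coboundary if and only if $\sum_lc(f_l,g_l)=0$ for every finite family of $f_l,g_l\in\mm_x$ with $\sum_lf_lg_l=0$.
\end{lemma}
\begin{proof}
The condition is clearly necessary. If it holds, define $\varphi$ on $\mm_x^2$ by $\varphi(fg)=c(f,g)$, and extend it linearly to $\A$ with $\varphi(1)=-c(1,1)$. The cocycle $c'=c-\delta_x\varphi$ vanishes on $\mm_x\times\mm_x$ and at $(1,1)$. By \eqref{eq:cocycle}, $c'(1,f)=c'(f,1)=f(x)c'(1,1)=0$. Hence $c'=0$.
\end{proof}

The next lemma is a pointwise form of the Hochschild--Kostant--Rosenberg theorem. It needs no continuity.

\begin{lemma}
\label{lem:HKR}
At a regular point $x$, every symmetric cocycle $c$ is a coboundary.
\end{lemma}
\begin{proof}
Suppose that $f_l,g_l\in\mm_x$ and $\sum_lf_lg_l=0$, and put $t=\sum_lf_l\otimes g_l\in\mm_x\otimes_\A\mm_x$. For $u\in\mm_x$ we have $ut=u\otimes\sum_lf_lg_l=0$. Choose a chart $y:U\to\RR^e$ of $X$, onto $\RR^e$ and with $y(x)=0$, and choose $\theta\in C^\infty_0(U)$ with $\theta(x)=1$. Then $t=\theta^4t$.

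By Hadamard's lemma, $f_l=\sum_iy^if_{li}$ on $U$. The functions $h_i=\sum_lf_{li}g_l$ satisfy $\sum_iy^ih_i=0$. Hadamard's lemma also shows that $y^1,\ldots,y^e$ is a regular sequence in $C^\infty(U)$. By exactness of its Koszul complex, $h_i=\sum_jk_{ij}y^j$ with $k_{ij}=-k_{ji}$. Therefore
\[
t=\sum_l\theta^2f_l\otimes\theta^2g_l=\sum_i\theta y^i\otimes\theta^3h_i=\sum_{i,j}\theta^2k_{ij}\,(\theta y^i\otimes\theta y^j).
\]
A symmetric balanced form vanishes on the last expression, so Lemma~\ref{lem:criterion} applies.
\end{proof}

Let $b$ be a real biderivation of $\A$. We also write $b(x)$ for the matrix with entries $b(x^i,x^j)(x)$, where the $x^i$ are the coordinates of $\RR^d$. By Hadamard's lemma, $b(f,g)(x)=df^{\mathsf T}b(x)\,dg$, where $df$ is the gradient at $x$ of any smooth extension of $f$. Let $\pi(x)$ be the matrix of $\{\cdot,\cdot\}$, and put $|\pi|=(\pi^{\mathsf T}\pi)^{1/2}$. This is a real symmetric matrix which depends continuously on $x$.

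\begin{lemma}
\label{lem:bider}
Let $x\in X$ be arbitrary. If $s$ is a biderivation, then $s_x$ is a coboundary at $x$. In any case, $\gamma_x(f,g)=\frac12df^{\mathsf T}|\pi(x)|\,dg$ is a well-defined coboundary at $x$, and
\begin{equation}
\label{eq:uncertainty}
\gamma_x(\cc f,f)\pm\tfrac\im2\{\cc f,f\}(x)\geq0 .
\end{equation}
\end{lemma}
\begin{proof}
For $b$ as above, the maps $V^i=b(x^i,\cdot)$ are derivations of $\A$. If $G$ is a real symmetric matrix and
\begin{equation}
\label{eq:phi}
\varphi(f)=\tfrac12\sum_{i,j}G_{ij}\,(V^iV^jf)(x),
\end{equation}
then the Leibniz rule gives $(\delta_x\varphi)(f,g)=df^{\mathsf T}b(x)^{\mathsf T}G\,b(x)\,dg$. For $b=s$, take for $G$ the pseudo-inverse of $s(x)$; this gives $s_x$. For $b=\{\cdot,\cdot\}$, take for $G$ half the pseudo-inverse of $|\pi(x)|$. Since $\pi$ commutes with $|\pi|$, this gives $\gamma_x$. Finally, $\im\pi$ is a Hermitian matrix with absolute value $|\pi|$, so $|\pi|\pm\im\pi\geq0$.
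\end{proof}

We now pass from points to measures. The primitives of the coboundaries in the next lemma are not required to depend measurably on $x$.

\begin{lemma}
\label{lem:integrate}
Let $\Omega_0$ be as in \eqref{eq:measure}, and let $C:\A\times\A\to\A$ be bilinear with $\cc{C(f,g)}=C(\cc g,\cc f)$. Suppose that for $x\in\supp\Omega_0$ we have
\[
C(f,g)(x)=p_x(f,g)+c_x(f,g),
\]
where $c_x$ is a coboundary at $x$, where $p_x(\cc f,f)\geq0$, and where each function $x\mapsto p_x(f,g)$ is Borel and bounded. Then $\Omega_0$ has a correction for $C$.
\end{lemma}
\begin{proof}
The functions $x\mapsto c_x(f,g)$ are also Borel and bounded on $\supp\Omega_0$. Hence
\[
\beta(a,b)=\int\sum_{i,j,k}\rho_{ij}(x)\,c_x(\cc{a_{ki}},b_{kj})\,d\mu(x)
\]
defines a Hermitian form on $J$. Choose $\varphi_x$ with $c_x=\delta_x\varphi_x$. If $a\in J$, then $\sum_j\rho_{ij}a_{kj}=0$ almost everywhere, for all $i$ and $k$. So for $a,b\in J$ the last two terms of $\delta_x\varphi_x$ do not contribute, and the integrand equals
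\[
\sum_{i,j}\rho_{ij}(x)\,\varphi_x\big((a^*b)_{ij}\big)
\]
for almost every $x$. It follows that a finite relation $\sum_la_l^*b_l=0$ with $a_l,b_l\in J$ implies $\sum_l\beta(a_l,b_l)=0$. Thus $\Omega_1(a^*b)=-\beta(a,b)$ defines a Hermitian functional on the span of these products. Extend it to a Hermitian functional on $M_n(\A)$. For $a\in J$ we obtain
\[
\Omega_1(a^*a)+\Omega_0(C(a^*,a))=\int\sum_k\sum_{i,j}\rho_{ij}(x)\,p_x(\cc{a_{ki}},a_{kj})\,d\mu(x).
\]
Each inner sum pairs two positive semi-definite matrices, so it is nonnegative.
\end{proof}

We can now prove Theorems~\ref{thm:main} and~\ref{thm:singular}.

\medskip
\begin{proof}
Apply Lemma~\ref{lem:integrate} to $C=\pm\frac\im2\{\cdot,\cdot\}$ with $c_x=-\gamma_x$. By Lemma~\ref{lem:bider}, every $\Omega_0$ has a correction for either sign. The sum of a correction for $C$ and one for $C'$ is a correction for $C+C'$. Hence $\Omega_0$ has a correction for $C_1$ if and only if it has one for $s$. With Proposition~\ref{prop:first}, this proves Theorem~\ref{thm:singular}(i).

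By Lemma~\ref{lem:HKR}, $s_x$ is a coboundary at every regular point. If it is one at the singular points too, then Lemma~\ref{lem:integrate} with $p_x=0$ gives a correction for $s$. If $C_1$ is a biderivation, then so is $s$, and Lemma~\ref{lem:bider} applies. This proves Theorem~\ref{thm:singular}(ii). On a manifold there are no singular points, so Theorem~\ref{thm:main} follows, its second part by Proposition~\ref{prop:first}(ii) and (iii).

We come to Theorem~\ref{thm:singular}(iii). If $s$ is admissible at $x$, then Lemma~\ref{lem:integrate} applies to $\ev_x$. If the singular points are isolated, then each compact set contains only finitely many of them. If $s$ is admissible at all of them, the lemma therefore applies to every $\Omega_0$, with $p_x=0$ at the regular points.

It remains to show that $s$ is admissible at $x$ if $\ev_x$ has a correction $\omega_1$ for $s$. We do this by extracting a ``Gaussian part'', as in the L\'evy--Khinchin decomposition (compare \cite{FGT}). The form $q(f,g)=\omega_1(fg)+s_x(f,g)$ on $\mm_x$ is symmetric and balanced, and $q(\cc f,f)\geq0$. If $h\in\A$ is real and $\sup|h|<\varepsilon$, then $\varepsilon^2-h^2$ is the square of a real element of $\A$. Consequently
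\begin{equation}
\label{eq:bound}
q(h\cc f,hf)\leq\sup|h|^2\;q(\cc f,f)
\end{equation}
for every bounded real $h\in\A$. Choose $\theta_k\in\A$ with $0\leq\theta_k\leq1$ and $\theta_k(x)=1$, supported in the ball of radius $1/k$ around $x$. Put $q_k(f,g)=q(\theta_kf,\theta_kg)$.

By \eqref{eq:bound}, $q_k(\cc f,f)\leq q(\cc f,f)$. Since $\theta_kh\to0$ uniformly for $h\in\mm_x$, \eqref{eq:bound} and the Cauchy--Schwarz inequality also give $q_k\to0$ on $\mm_x^2\times\mm_x$. As $\mm_x/\mm_x^2$ is finite-dimensional, a subsequence of $(q_k)$ converges pointwise to a positive semi-definite symmetric form $p$ on $\mm_x/\mm_x^2$. Extended by zero on the constants, $p$ is a cocycle at $x$. For $f,g\in\mm_x$,
\[
s_x(f,g)-q_k(f,g)=q(1-\theta_k^2,fg)-\omega_1(fg)
\]
is a linear function of $fg$. Passing to the limit, we see that $s_x-p$ satisfies the condition of Lemma~\ref{lem:criterion}. So $s$ is admissible at $x$.
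\end{proof}

\begin{remark}
\label{rem:explicit}
If $C_1=\frac\im2\{\cdot,\cdot\}$, there is an explicit correction on every $X$, namely $\Omega_1(a)=\int\sum\rho_{ij}(x)\varphi_x(a_{ij})\,d\mu(x)$, where $\varphi_x$ is the primitive \eqref{eq:phi} of $\gamma_x$. The matrix $G\pi$ has norm at most $\frac12$, so $\varphi_x$ has locally bounded Borel coefficients, even where the rank of $\pi$ jumps. Thus $\Omega_1$ is a distribution of order at most two.
\end{remark}

\begin{remark}
\label{rem:optimal}
One correction is needed in general, because $\ev_0$ is not positive for the Weyl--Moyal product on $\RR^2$ \cite{BoW}. Unlike the corrections of \cite{BNW}, ours enlarge the support, although by Proposition~\ref{prop:first}(iii) the enlargement is arbitrarily small for local products. With finitely many distributional corrections this cannot be avoided. Indeed, let $\omega$ be a positive deformation of $\ev_0$ for the Weyl--Moyal product. The relation $q\star p-p\star q=\im\lambda$ and the Cauchy--Schwarz inequality give $\omega(q^2)\neq0$, and then $\omega(q^{2^k})\neq0$ for all $k\geq1$. This is impossible if $\omega$ has only finitely many coefficients and they are distributions supported at $0$.
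\end{remark}

\begin{example}
\label{ex:curve}
Let $X=\{y^2=x^6\}\subseteq\RR^2$. By Hadamard's lemma, $C^\infty(X)$ is a free module over $C^\infty(\RR)$, the functions of $x$, with basis $1,y$. For $k=1,2$, the rule $y\star y=x^6-\lambda^k$ defines a $C^\infty(\RR)[[\lambda]]$-bilinear Hermitian deformation. Let $\omega$ be a positive deformation of $\ev_0$. Given $\varepsilon>0$, choose a real function $\theta(x)$ equal to $1$ near $0$ with $\sup|x\theta|<\varepsilon$. Then $\varepsilon^2-x^2\theta^2$ is a square, and applying $\omega$ to $(\theta y)\star(\theta y)$ gives
\begin{equation}
\label{eq:curve}
\lambda^k\omega(\theta^2)\leq\omega(x^6\theta^2)\leq\varepsilon^2\omega(x^4).
\end{equation}
For $k=1$ this says that $\omega_1(x^4)\geq\varepsilon^{-2}$ for every $\varepsilon$, which is absurd. So Theorem~\ref{thm:main} fails on this singular curve.

For $k=2$ we have $C_1=0$, so $\star$ is completely positive. But no positive deformation of $\ev_0$ is supported at the origin. For such an $\omega$ we would have $\omega(x^4)=\omega(x^4\theta^2)\leq\varepsilon^2\omega(x^2)$ for all $\varepsilon$, hence $\omega_1(x^4)=0$. Then \eqref{eq:curve} would give $\omega_2(x^4)\geq\varepsilon^{-2}$ for all $\varepsilon$. So on singular spaces the support must sometimes grow, however many corrections are allowed.
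\end{example}

\section{Constructing the map $S$}
\label{sec:S}

From now on we consider Hermitian star products on manifolds. Positive functionals are $\lambda$-adically continuous, so $\lambda$-adically convergent sums of positive elements are positive. We also need locally finite sums.

\begin{lemma}
\label{lem:locfin}
The coefficients of a positive functional $\Omega$ on $(M_n(C^\infty(M))[[\lambda]],\star)$ have compact support. Hence a sum of positive elements with locally finite supports is positive.
\end{lemma}
\begin{proof}
Suppose that $\Omega_0,\ldots,\Omega_{r-1}$ are supported in a compact set $K$. Let $\psi$ be a real function which is $0$ near $K$ and $1$ outside a compact set. The positive functional $a\mapsto\Omega(\psi\star a\star\psi)$ equals $\lambda^r\Omega_r(\psi^2a)+O(\lambda^{r+1})$. So $\Omega_r(\psi^2\,\cdot)$ is a classical positive functional. It has compact support, and therefore so does $\Omega_r$. It follows that $\Omega$ turns a locally finite sum into a $\lambda$-adically convergent one.
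\end{proof}

The essential step is a positive quantization map, going from the pointwise product to $\star$. It is modelled on von Neumann's imprecise position measurement \cite[Ch.~VI]{vN}: the coordinates are measured one after another, each with a Gaussian error of variance $\lambda$.

\begin{proposition}
\label{prop:Q}
Let $\star$ be a Hermitian star product on an open set $U\subseteq\RR^e$, with each $C_r$ of finite order. There are formal series of differential operators $D_m$, $m\in\mathbb N_0^e$, such that $Q=D_0$ is real, $Q=\id+O(\lambda)$, and
\begin{equation}
\label{eq:Q}
Q(\cc fg)=\sum_m\frac{\lambda^{|m|}}{m!}\,\cc{D_mf}\star D_mg .
\end{equation}
\end{proposition}
\begin{proof}
Let $h$ be one of the coordinates, and let $L$ and $R$ be left and right $\star$-multiplication by $h$. The operators
\[
T=\tfrac12(L+R),\qquad\nabla=\lambda^{-1}(L-R)
\]
are commuting formal series of differential operators. Moreover $T=h+O(\lambda)$, $\nabla$ is a derivation of $\star$, $\cc{Ta}=T\cc a$, and $\cc{\nabla a}=-\nabla\cc a$. For a polynomial $f\in\CC[t]$ define operators
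\[
V_0(f)=\big(\eu^{\lambda\partial_t^2/2}f\big)(T)\,\eu^{-\lambda\nabla^2/8},\qquad
V_m(f)=\sum_{k=0}^m\binom mk\big(-\tfrac12\nabla\big)^{m-k}V_0(f^{(k)}).
\]
We claim that
\begin{equation}
\label{eq:one}
V_0(\cc fg)(\cc a\star b)=\sum_{m\geq0}\frac{\lambda^m}{m!}\,\cc{V_m(f)a}\star V_m(g)b .
\end{equation}
It suffices to check this on the generating series $f=\eu^{\sigma t}$ and $g=\eu^{\tau t}$, where $\sigma$ and $\tau$ are real formal variables. With $E(\sigma)=\sigma T+\frac\lambda2\sigma^2-\frac\lambda8\nabla^2$, we have
\[
V_m(\eu^{\sigma t})=(\sigma-\tfrac12\nabla)^m\eu^{E(\sigma)} .
\]
Let $\mu_\star(a\otimes b)=a\star b$, and let subscripts indicate the tensor factor on which an operator acts. The operators $L_i,R_i,\nabla_i$ all commute, and
\[
T\mu_\star=\tfrac12\mu_\star(L_1+R_2),\qquad\nabla\mu_\star=\mu_\star(\nabla_1+\nabla_2),\qquad\mu_\star(R_1-L_2)=0 .
\]
Modulo $R_1-L_2$, we have $\frac12(L_1+R_2)\equiv T_1-\frac\lambda2\nabla_2\equiv T_2+\frac\lambda2\nabla_1$. Use the first expression in the term with $\sigma$ and the second in the term with $\tau$. This gives
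\[
\eu^{E(\sigma+\tau)}\mu_\star=\mu_\star\exp\Big(E_1(\sigma)+E_2(\tau)+\lambda\big(\sigma+\tfrac12\nabla_1\big)\big(\tau-\tfrac12\nabla_2\big)\Big).
\]
Applying both sides to $\cc a\otimes b$ and expanding the exponential of the last term, we get \eqref{eq:one}.

Write $V^j_m$ for the operators belonging to the coordinate $x^j$. Define linear maps $D_m$ on polynomials by
\[
D_m\big(f_1(x^1)\cdots f_e(x^e)\big)=V^1_{m_1}(f_1)\cdots V^e_{m_e}(f_e)\,1 .
\]
Starting from $1=\cc1\star1$ and applying \eqref{eq:one} for $j=e,\ldots,1$, we obtain \eqref{eq:Q} for polynomials. Clearly $D_0$ is real and equals $\id+O(\lambda)$.

It remains to see that the $D_m$ are differential. On formal series $Y$ of differential operators, consider $\Theta(Y)=YT-hY$. It commutes with $Y\mapsto hY$, so Taylor's formula gives
\[
f(T)=\sum_k\frac1{k!}f^{(k)}(h)\,\Theta^k(\id).
\]
Since $\Theta(Y)=[Y,h]+Y(T-h)$, applying $\Theta$ either raises the $\lambda$-order of $Y$ or lowers the order of its leading coefficient as a differential operator. Hence $\Theta^k(\id)\to0$ $\lambda$-adically. In each order of $\lambda$, therefore, $V_m(f)$ is a finite sum of terms $f^{(k)}(h)Y$, with differential operators $Y$ that do not depend on $f$. By the Leibniz rule, each coefficient of $D_m$ is a differential operator. Bidifferential operators are determined by their values on polynomials, so \eqref{eq:Q} holds for all smooth $f$ and $g$.
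\end{proof}

Theorem~\ref{thm:S} now follows by gluing.

\medskip
\begin{proof}
Take a locally finite cover of $M$ by relatively compact coordinate domains $U_\alpha$, and real functions $\chi_\alpha$ supported in $U_\alpha$ with $\sum_\alpha\chi_\alpha^2=1$. Let $Q_\alpha$ be given by Proposition~\ref{prop:Q} for $\star'$ on $U_\alpha$, and put
\[
\widetilde Q(f)=\sum_\alpha\chi_\alpha\star'Q_\alpha(f)\star'\chi_\alpha .
\]
For a matrix $a$, \eqref{eq:Q} shows that the $\alpha$-th term of $\widetilde Q(a^*a)$ is a $\lambda$-adically convergent sum of nonnegative multiples of the Hermitian squares of $(D_ma)\star'\chi_\alpha$. By Lemma~\ref{lem:locfin}, $\widetilde Q$ is completely positive from the pointwise product to $\star'$. The element $\widetilde Q(1)=1+O(\lambda)$ is real, so the binomial series gives it a real inverse square root $u$ with respect to $\star'$. Then $Q'=u\star'\widetilde Q(\cdot)\star'u$ is completely positive and unital.

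By \cite[Thm.~3.5]{BNW}, which rests on \cite{BW05}, there is a formal series of differential operators $P=\id+O(\lambda)$ with $P(1)=1$ which is completely positive from $\star$ to the pointwise product. Take $S=Q'\circ P$.
\end{proof}

\section{Deforming completely positive maps}
\label{sec:maps}

We now prove Theorem~\ref{thm:maps}.

\medskip
\begin{proof}
Composing on both sides with the maps of Theorem~\ref{thm:S}, we see that (a) and (b) are equivalent. So we may use the pointwise products on $M$ and $N$. The hypothesis on $\Omega_1$ in (c) then says that it is a correction of $\Omega_0$ for $C_1=0$.

Assume that $\Phi$ exists, and let $\Omega_0$, $\Omega_1$ and $a$ be as in (c). Write $\Phi(a^*a)=F+\lambda F_1+\cdots$, where $\Omega_0(F)=0$. Choose $U$ and $\theta$ as in Proposition~\ref{prop:first}(iii), such that $1-\theta^2=\eta^2$ with $\eta$ real and smooth. For every $t>0$, the functional $\Omega_0+\lambda(t\,\Omega_1(\theta^2\,\cdot)+\nu_U)$ is positive. Evaluating it on $\Phi(a^*a)$ gives
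\[
t\,\Omega_1(\theta^2F)+\nu_U(F)+\Omega_0(F_1)\geq0 .
\]
Letting $t\to\infty$, we get $\Omega_1(\theta^2F)\geq0$. Since $\eta b$ lies in the Gelfand ideal of $\Omega_0$ for all $b$, the functional $\Omega_1(\eta^2\,\cdot)$ is positive. As $F$ is positive, $\Omega_1(\eta^2F)\geq0$. Adding the two inequalities proves (c).

Conversely, assume (c). Let $\chi\in C^\infty_0(N)$ be real. We first claim that there is a nonempty relatively compact open set $U\subseteq M$ such that $\chi\Phi_0(f)=0$ whenever $f$ vanishes on $U$. Otherwise we find functions $f_k$ with locally finite supports and points $y_k\in\supp\chi$ with $\Phi_0(f_k)(y_k)\neq0$. By the Cauchy--Schwarz inequality and rescaling, we can arrange that $\tr\Phi_0(|f_k|^2)(y_k)\geq k$. Then $\tr\Phi_0(\sum_k|f_k|^2)$ is unbounded on $\supp\chi$, a contradiction.

Next we show that
\[
\Psi(f)=\chi^2\big(\Phi_0(f)+\lambda\nu_U(f)1\big)
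\]
is completely positive. It is enough to prove $\Omega(\Psi(u^*u))\geq0$ for every row $u\in C^\infty(M)[[\lambda]]^n$ and every positive $\Omega$. Since $\Psi$ only sees restrictions to $U$, we may compute in $\mathcal B[[\lambda]]$, where $\mathcal B$ is the algebra of restrictions to $U$ of functions in $C^\infty(M)$.

Let $W$ consist of the elements of $\mathcal B[[\lambda]]$ that lie in the $\CC((\lambda))$-span of the entries of $u$. Their constant terms form a vector space of dimension $m\leq n$. Choose a row $v\in W^m$ whose constant terms are a basis of this space. By successive approximation, the entries of $v$ generate $W$ over $\CC[[\lambda]]$. Hence $u=vZ$ for a matrix $Z$ over $\CC[[\lambda]]$. Lifting $v$ to $M$, we have
\begin{equation}
\label{eq:reduced}
\Omega(\Psi(u^*u))=\Omega'\big((\Phi_0+\lambda\nu_U1)(v^*v)\big),\qquad\Omega'(b)=\Omega(\chi^2Z^*bZ).
\end{equation}
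The functional $\Omega'$ is positive. If it is not zero, we divide it by a power of $\lambda$ so that $\Omega'_0\neq0$.

Write $v=v_0+\lambda v_1+\cdots$. The right side of \eqref{eq:reduced} is then real, with constant term $\Omega'_0(\Phi_0(v_0^*v_0))\geq0$. If this term vanishes, the coefficient of $\lambda$ is
\[
\Omega'_1(\Phi_0(v_0^*v_0))+\Omega'_0\big(\Phi_0(v_0^*v_1+v_1^*v_0)\big)+\Omega'_0(\Gamma\otimes1),
\]
where $\Gamma$ is the Gram matrix of the entries of $v_0$ with respect to $\nu_U$. The first summand is nonnegative by (c) and Proposition~\ref{prop:first}(i). The second is zero by the Cauchy--Schwarz inequality for $\Omega'_0\circ\Phi_0$. The third is strictly positive, because $\Gamma$ is positive definite and $\Omega_0'(1)>0$. So $\Psi$ is completely positive.

Finally, choose real functions $\chi_\alpha\in C^\infty_0(N)$ with locally finite supports and $\sum_\alpha\chi_\alpha^2=1$. By Lemma~\ref{lem:locfin}, the sum of the corresponding maps $\Psi_\alpha$ is completely positive, and its classical limit is $\Phi_0$.
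\end{proof}

\begin{example}
\label{ex:Robinson}
Robinson's polynomial \cite{Rob}
\[
H=x^6+y^6+z^6-x^4y^2-x^2y^4-x^4z^2-x^2z^4-y^4z^2-y^2z^4+3x^2y^2z^2
\]
is nonnegative on $\RR^3$, by Schur's inequality. It vanishes on the ten lines spanned by
\[
(1,\pm1,\pm1),\quad(1,\pm1,0),\quad(1,0,\pm1),\quad(0,1,\pm1).
\]
No nonzero cubic form vanishes on these lines. Indeed, by symmetry under sign changes and permutations, it suffices to consider $xyz$ and $x(\alpha x^2+\beta y^2+\gamma z^2)$, for which this is immediate. The same then holds for forms of lower degree.

Let $\Omega_0$ be the length measure on the parts of these lines inside the unit ball. If $\Omega_0(\cc bb)=0$, then each homogeneous term of the Taylor series of $b$ at $0$ vanishes on the lines, so that series starts in degree at least four. Hence $\Omega_1(f)=-\partial_x^6f(0)$ vanishes on $\cc bb$, and it is a correction of $\Omega_0$ for $C_1=0$.

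Now let $M$ consist of two points, and consider the unital completely positive map
\[
\Phi_0:\CC^2\longrightarrow C^\infty(\RR^3),\qquad\Phi_0(\alpha,\beta)=\frac{\alpha H+\beta}{1+H}.
\]
For $a=(1,0)$ we find $\Omega_0(\Phi_0(a^*a))=0$ and $\Omega_1(\Phi_0(a^*a))=-720$. Thus (c) fails, and $\Phi_0$ has no completely positive deformation for any Hermitian star product on $\RR^3$.
\end{example}

\end{document}
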